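\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathbf e}

\title{The Maximum Permanent of a Contraction\\ of Bounded Rank or Trace Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(A\) be a complex \(n\times n\) matrix whose singular values are at most
one and have sum at most an integer \(k\), where \(1\leq k\leq n\). Split
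\(n\) into integers \(t_1,\ldots,t_k\) that differ by at most one. We prove
that
\[
 |\per A|\leq\prod_{i=1}^k\frac{t_i!}{t_i^{t_i}},
\]
and that the only extremal matrices, up to permutations and phases of rows
and columns, are direct sums of \(t_i\times t_i\) blocks with constant entry
\(1/t_i\). This gives the sharp form of the inequality
\(|\per A|\leq\|A\|^n\) at every rank. It solves the Marcus--Minc problem of
maximizing the permanent with prescribed eigenvalues for all orthogonal
projections, and it determines the largest probability with which linear
optics can bunch \(n\) single photons into \(k\) modes. Lavi's theorem on
stochastic matrices of bounded rank is a short consequence.
\end{abstract}

\section{Introduction and main theorem}

The permanent of a complex \(n\times n\) matrix \(A=(a_{ij})\) is
\[
 \per A=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i,\sigma(i)}.
\]
We write \(\|A\|\) for the largest singular value of \(A\) and \(\|A\|_*\)
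for the \textbf{trace norm}, the sum of the singular values. A
\textbf{contraction} is a matrix with \(\|A\|\leq1\). Every doubly stochastic
matrix is a contraction, and every contraction satisfies
\(\|A\|_*\leq\rank A\). A \textbf{phase permutation} is the product of a
permutation matrix and a diagonal unitary matrix.

Let \(J_t\) be the \(t\times t\) matrix all of whose entries are \(1/t\). For
integers \(1\leq k\leq n\), let \(t_1\leq\cdots\leq t_k\) be the integers
with sum \(n\) and \(t_k-t_1\leq1\), and put
\[
 J_{n,k}=J_{t_1}\oplus\cdots\oplus J_{t_k},
 \qquad
 C_{n,k}=\per J_{n,k}=\prod_{i=1}^k\frac{t_i!}{t_i^{t_i}}.       \tag{1.1}
\]
Lavi conjectured \cite{lavi2018}, and recently proved \cite{lavi2026}, that
\(C_{n,k}\) is the largest permanent of a stochastic \(n\times n\) matrix of
rank at most \(k\). We show that this bound needs neither nonnegativity, nor
line sums, nor low rank. Two conditions on the singular values suffice.

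\begin{theorem}
Let \(1\leq k\leq n\) be integers, and let \(A\) be a complex \(n\times n\)
matrix with \(\|A\|\leq1\) and \(\|A\|_*\leq k\). Then
\[
 \boxed{|\per A|\leq C_{n,k}.}                                   \tag{1.2}
\]
Equality holds if and only if
\[
 A=UJ_{n,k}V                                                     \tag{1.3}
\]
for phase permutations \(U,V\).
\end{theorem}

The first consequence is the sharp relation between permanent, rank and
operator norm.

\begin{corollary}
Every complex \(n\times n\) matrix of rank at most \(k\) satisfies
\[
 |\per A|\leq C_{n,k}\|A\|^n.                                    \tag{1.4}
\]
In particular, \(|\per A|\leq\frac12\|A\|^n\) if \(A\) is singular. The
largest permanent of an orthogonal projection of rank \(k\) in \(\C^n\) is
\(C_{n,k}\), and the maximizers are the matrices \(UJ_{n,k}U^*\) with \(U\) a
phase permutation.
\end{corollary}

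For nonnegative matrices, the next statement is the theorem of
\cite{lavi2026}.

\begin{corollary}
Let \(A\) be a complex \(n\times n\) matrix of rank at most \(k\) with
\(\sum_j|a_{ij}|=1\) for every \(i\). Then \(|\per A|\leq C_{n,k}\), with
equality exactly for the matrices \textup{(1.3)}.
\end{corollary}

The trace-norm hypothesis also covers matrices of full rank, such as
entrywise products \(H\circ S\).

\begin{corollary}
Let \(H\) be a positive semidefinite \(n\times n\) contraction of rank at most
\(k\), and let \(S\) be positive semidefinite with unit diagonal. Then
\(\per(H\circ S)\leq C_{n,k}\).
\end{corollary}

\begin{corollary}
Every \(n\times n\) contraction satisfies \(|\per A|\leq2^{\|A\|_*-n}\).
\end{corollary}

\begin{remark}
Send \(n\) independently prepared photons into distinct input modes of a
linear interferometer. The probability that all of them leave through \(k\)
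prescribed output modes is \(\per(H\circ S)\), where \(H\) is as in
Corollary 1.4 and \(S\) is the Gram matrix of the internal states
\cite{shchesnovich,seron}. So the optimal bunching probability is
\(C_{n,k}\). It is attained by merging \(k\) balanced groups of
indistinguishable photons separately. For a fixed interferometer, partial
distinguishability can increase this probability by an unbounded factor
\cite{seron}. Corollary 1.4 shows that it cannot improve the optimum.
\end{remark}

Spectral bounds for permanents begin with Marcus and Newman
\cite{marcusnewman}. The inequality \(|\per A|\leq\|A\|^n\) appears in
\cite{gurvits}, and Berkowitz and Devlin \cite{berkowitz} proved a stability
version of it with nonsharp constants. Marcus and Minc \cite{marcusminc}
obtained \(\per A\leq\sqrt{k/n}\) for doubly stochastic matrices of rank
\(k\). They also asked for the maximum permanent of a positive semidefinite
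matrix with prescribed eigenvalues \cite{marcusmincsurvey}; see
\cite{drewjohnson} for order three and \cite{zhang} for a survey.
Corollary 1.2 answers this question in every order when the nonzero
eigenvalues are equal. We do not solve it for general spectra. Aaronson and
Hance \cite{aaronson} proved the sharp bound \(\prod_i t_i!/t_i^{t_i}\) for
the probability of one output pattern \((t_1,\ldots,t_k)\) of
indistinguishable photons. Corollary 1.4 bounds the total probability of all
patterns on \(k\) modes by the bound for the best single pattern.

Lavi \cite{lavipacking} has extended the stochastic inequality to complex
matrices, and even to the permanent of their entrywise modulus, so the
inequality in Corollary 1.3 is known. That extension is still normalized by
absolute line sums, and it does not give (1.4). For example, the projection
\(I-J_n\) has absolute line sums \(2-2/n\), so the line-sum bound for it grows
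exponentially, while (1.4) gives \(1/2\). In fact \(\per(I-J_n)\to1/2\).

We keep the plan of \cite{lavi2026}, which is to find a diffuse row, remove
it, and induct. The convex geometry that produces the row in
\cite{lavi2026} is not available for contractions. We use instead the
Brascamp--Lieb inequality, which by itself gives (1.2) when \(k\mid n\). The
main step, Theorem 3.5, is a rounded form of that inequality. Its source is
the integrality of the degree of a monomial: a degree with fractional mean
must fluctuate, and we convert the fluctuation into a loss along the heat
flow. Heat-flow and entropy proofs of the Brascamp--Lieb inequality are due to
\cite{cll,bcct,carlencordero}. Our treatment of \(k\geq n/2\) is modeled on
Ball's theorem on sections of the cube \cite{ball}, and the variation of one
vector of a frame is used for that problem in \cite{ivanov}; see \cite{ky}
for recent work on it. Section 2 contains the reductions, Section 3 finds the
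diffuse row, Section 4 proves (1.2), and Section 5 treats equality and the
corollaries.

\section{Positive semidefinite reduction and rescaling}

\subsection{The Gaussian inner product}

On \(\C^d\), let \(dw\) denote Lebesgue measure divided by \(\pi^d\). A
standard Gaussian vector has density \(e^{-|w|^2}\). For holomorphic
polynomials put
\[
 \langle f,g\rangle=\int f\bar g\,e^{-|w|^2}\,dw.
\]
This inner product is unitarily invariant, distinct monomials are orthogonal,
and \(\|w^\alpha\|^2=\alpha!\). For an \(n\times d\) matrix \(B\), put
\(f_B(w)=\prod_{j=1}^n(Bw)_j\). Wick's formula reads
\[
 \langle f_{B_1},f_{B_2}\rangle=\per(B_1B_2^*).                  \tag{2.1}
\]
We shall maximize the permanent on the compact set
\[
 \cH_{n,k}=\{H\in\C^{n\times n}:0\preceq H\preceq I,\ \tr H\leq k\}.
\]

\begin{lemma}
Every square matrix \(A\) satisfies
\[
 |\per A|^2\leq\per\bigl((AA^*)^{1/2}\bigr)\per\bigl((A^*A)^{1/2}\bigr).
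                                                                 \tag{2.2}
\]
If \(0\preceq H\preceq I\), then \(\per H\leq1\), with equality only for
\(H=I\).
\end{lemma}

\begin{proof}
Take a singular value decomposition \(A=U_1\Sigma U_2^*\), and put
\(B_i=U_i\Sigma^{1/2}\). Then (2.2) is the Cauchy--Schwarz inequality for
(2.1).

Next write \(H=U\Sigma U^*\). We have \(\|f_U\|^2=\per I=1\), and
\(f_{U\Sigma^{1/2}}\) arises from \(f_U\) by multiplying each coefficient by
a number in \([0,1]\). Thus \(\per H\leq1\). Every variable occurs in \(f_U\),
because it occurs in some linear factor. So the inequality is strict if an
eigenvalue is less than one.
\end{proof}

\subsection{Rescaling one row}

Let \(H=BB^*\in\cH_{n,k}\) have positive permanent. Put
\[
 f=f_B,\qquad z_j=(Bw)_j,\qquad c_j=h_{jj}\in(0,1],\qquad
 \xi_j=z_j/\sqrt{c_j}.
\]
Fix \(j\). The linear form \(\xi_j\) has norm one, so it is the first
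coordinate of an orthonormal coordinate system \((\xi_j,w')\). Since
\(\xi_j\) divides \(f\), we can write
\(f=\sum_{N=1}^n\xi_j^Nf_N(w')\). Define a random positive integer \(N_j\) by
\[
 \Pr(N_j=N)=\frac{N!\,\|f_N\|^2}{\|f\|^2}.                       \tag{2.3}
\]

Write \(c=c_j\), and let \(\e\) be the first basis vector of this coordinate
system. For \(-1\leq\delta\leq0\) with \(1+\delta c>0\), put
\(T_\delta=(I+\delta c\,\e\e^*)^{-1/2}\). This map multiplies \(\xi_j\) by
\((1+\delta c)^{-1/2}\) and fixes \(w'\). Let \(B_\delta\) be \(BT_\delta\)
with row \(j\) multiplied by \(\sqrt{1+\delta}\). Then
\(B_\delta^*B_\delta=T_\delta(B^*B+\delta c\,\e\e^*)T_\delta\), and hence
\[
 \begin{aligned}
 I-B_\delta^*B_\delta&=T_\delta(I-B^*B)T_\delta,\\
 \tr B_\delta B_\delta^*&=\tr H+\frac{\delta c}{1+\delta c}\,
 \e^*(I-B^*B)\e.
 \end{aligned}                                                   \tag{2.4}
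\]
It follows that \(B_\delta B_\delta^*\in\cH_{n,k}\).

\begin{lemma}
With this notation, the following hold.

\par\smallskip
\noindent\textup{1.}\enspace If \(H\) maximizes the permanent on
\(\cH_{n,k}\), then \(\E N_j\leq1/c_j\).

\par\smallskip
\noindent\textup{2.}\enspace Suppose \(c=c_j<1\). Let \(B'\) be \(B_{-1}\)
with its zero row \(j\) deleted. Then \(H'=B'B'^*\in\cH_{n-1,k}\), and
\[
 \per H'=\per H\cdot\E\frac1{cN_j(1-c)^{N_j-1}}.                 \tag{2.5}
\]
\end{lemma}

\begin{proof}
By (2.1) and (2.3),
\(\per(B_\delta B_\delta^*)=(1+\delta)\,\E(1+\delta c)^{-N_j}\per H\).
At a maximizer, the left derivative at \(\delta=0\) is nonnegative. This
gives \(1-c\,\E N_j\geq0\). For the second part, take the squared norm of
\[
 f_{B'}=c^{-1/2}\sum_N(1-c)^{-(N-1)/2}\xi_j^{N-1}f_N(w').        \tag{2.6}
\]
\end{proof}

\section{Brascamp--Lieb inequalities and a diffuse row}

\subsection{The geometric inequality and its rounding error}

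We use the geometric Brascamp--Lieb inequality \cite{barthe,bcct}, for real
two-dimensional subspaces of \(\mathbb R^{2d}\), in the following form. Let
\(\xi_1,\ldots,\xi_M\) be complex linear forms of norm one on \(\C^d\), and
let \(c_i>0\) satisfy \(\sum_ic_i|\xi_i(w)|^2=|w|^2\) for all \(w\). Then
nonnegative integrable functions \(F_i\) on \(\C\) satisfy
\[
 \int_{\C^d}\prod_{i=1}^MF_i(\xi_i(w))^{c_i}\,dw
 \leq\prod_{i=1}^M\left(\int_\C F_i\right)^{c_i}.                \tag{3.1}
\]
A contraction \(B\) without zero rows gives such data. Append to \(B\) the
nonzero rows of \((I-B^*B)^{1/2}\). The resulting \(M\times d\) matrix
\(\widetilde B\), the \textbf{completion} of \(B\), has orthonormal columns.
Let \(c_i\) be the squared length of its \(i\)-th row, and put
\(z=\widetilde Bw\) and \(\xi_i=z_i/\sqrt{c_i}\).

Define
\[
 u(s)=\log\Gamma(s+1)-s\log s\qquad(s>0).
\]
For an integer \(q\geq1\), let \(\alpha_q-\beta_qs\) be the affine function
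that agrees with \(u\) at \(q\) and \(q+1\). Thus
\(\beta_q=q\log(1+1/q)\). If \(qk\leq n\leq(q+1)k\), every \(t_i\) in (1.1) is
\(q\) or \(q+1\), so
\[
 \log C_{n,k}=\alpha_qk-\beta_qn.                                \tag{3.2}
\]

\begin{lemma}
We have \(\alpha_q>0\), and \(u(s)\leq\alpha_q-\beta_qs\) for
\(s\notin(q,q+1)\). For \(q<s<q+1\),
\[
 u(s)<\alpha_q-\beta_qs+\frac{(s-q)(q+1-s)}{4q(q+1)}.            \tag{3.3}
\]
\end{lemma}

\begin{proof}
With \(\psi=\Gamma'/\Gamma\), we have \(u'(s)=\psi(s+1)-\log s-1\), and
\[
 -u''(s)=\frac1s-\sum_{a\geq1}\frac1{(s+a)^2}
 =\sum_{a\geq1}\frac1{(s+a)^2(s+a-1)}
\]
is positive and decreasing. Strict concavity and \(u(0+)=0\) give the first
two claims. The quotient of \(u(s)-\alpha_q+\beta_qs\) by \((s-q)(q+1-s)\) is
the second divided difference of \(-u\) at \(q,s,q+1\), so it decreases with
\(s\). It is therefore at most its limit \(\delta_q=u'(q)+\beta_q\) at
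\(s=q\). With \(a=q+1\),
\[
 \delta_q-\delta_{q+1}=-a\log(1-a^{-2})-\frac1a
 =\sum_{i\geq2}\frac1{ia^{2i-1}}
 <\frac1{2a(a^2-1)}=\frac1{4(a-1)a}-\frac1{4a(a+1)}.
\]
Since \(\delta_q\to0\) as \(q\to\infty\), summation gives
\(\delta_q<1/(4q(q+1))\).
\end{proof}

\subsection{Large diagonal entries}

\begin{proposition}
If \(0\preceq H\preceq I\), \(H\ne I\), and every \(h_{jj}>1/2\), then
\(\per H<2^{\tr H-n}\).
\end{proposition}

\begin{proof}
Put \(K=(I-H)^{1/2}\) and \(d_j=1-h_{jj}<1/2\). Expand the permanent of
\(I-K^2\) in principal subpermanents of \(K^2\), and use (2.1). This gives
\[
 \per H=\int\prod_j\bigl(1-|(Kw)_j|^2\bigr)e^{-|w|^2}\,dw.
\]
Discard the zero rows of \(K\), and apply (3.1) to the completion. Use
\(F_j(\xi)=\bigl|1-d_j|\xi|^2\bigr|^{1/d_j}e^{-|\xi|^2}\) for the rows of
\(K\), and \(e^{-|\xi|^2}\) for the appended rows. We obtain
\[
 \per H\leq\prod_{d_j>0}\Lambda(1/d_j)^{d_j},
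 \qquad
 \Lambda(r)=\int_0^\infty|1-x/r|^re^{-x}\,dx.
\]
Since \(\sum_jd_j=n-\tr H>0\), it suffices to show that \(\Lambda(r)<1/2\) for
\(r>2\).

The integral over \(x>r\) is \(\Lambda_2(r)=e^{u(r)-r}\). On \(x<r\),
substitute \(x=rp\) and \(y=p-\log(1-p)\), and put \(\phi(y)=p/(2-p)\). Then
\(dp=\frac12(1-\phi)\,dy\), so
\[
 \Lambda(r)=\frac12-\Lambda_1(r)+\Lambda_2(r),
 \qquad
 \Lambda_1(r)=\frac12\int_0^\infty e^{-y}\phi(y/r)\,dy.
\]
The bound \(y\leq p+p/(1-p)=p(2-p)/(1-p)\) gives
\[
 \frac{y\phi'(y)}{\phi(y)}=\frac{2y(1-p)}{p(2-p)^2}\leq\frac2{2-p}\leq2.
\]
Hence \(r^2\Lambda_1(r)\) is nondecreasing. For \(r\geq2\) we have
\(u'(r)<\log(1+1/r)-1<0\), so the logarithmic derivative \(2/r+u'(r)-1\) of
\(r^2\Lambda_2(r)\) is negative. Finally, \(\Lambda(2)=1/2\), so
\(\Lambda_1(2)=\Lambda_2(2)\). Thus \(\Lambda_1(r)>\Lambda_2(r)\) for
\(r>2\).
\end{proof}

\subsection{A one-dimensional estimate}

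For \(s\geq0\), consider the probability density
\[
 \gamma_s(\xi)=\frac{|\xi|^{2s}e^{-|\xi|^2}}{\Gamma(s+1)}
\]
on \(\C\). Let \(G\) be an independent standard Gaussian, and let
\(\gamma_{s,t}\) be the density of \(\xi+\sqrt t\,G\) when \(\xi\) has density
\(\gamma_s\). It solves \(\partial_t\gamma=\partial\bar\partial\gamma\). Put
\[
 \tau=\frac1{1+t},\qquad
 L_s(y)=\E|\sqrt y+G|^{2s},\qquad
 R_s=\frac{L_s'}{L_s},\qquad
 g_{s,t}(x)=\frac1tR_s\!\left(\frac xt\right).
\]
If \(\xi\) is itself standard Gaussian, then so is
\(\zeta=\sqrt\tau(\xi+\sqrt t\,G)\), and
\[
 \xi=\sqrt\tau\,\zeta+\sqrt{1-\tau}\,G',                         \tag{3.4}
\]
where \(G'\) is standard Gaussian and independent of \(\zeta\). Conditioning
on \(\zeta\) gives, with \(x=\tau|\xi|^2\),
\[
 \gamma_{s,t}(\xi)=\frac{\tau^{s+1}t^se^{-x}L_s(x/t)}{\Gamma(s+1)},
 \qquad
 \bar\partial\log\gamma_{s,t}(\xi)=\tau\xi\bigl(g_{s,t}(x)-1\bigr).
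                                                                 \tag{3.5}
\]

\begin{lemma}
For \(s\geq1\) and \(y\geq0\), we have \(0<R_s(y)\leq s\) and
\(-R_s'(y)\geq s/(y+s)^2\).
\end{lemma}

\begin{proof}
For \(s=1\), \(R_1(y)=1/(1+y)\). Let \(s>1\), and drop the subscript. The
function \(L(y)=e^{-y}\sum_l\Gamma(s+l+1)y^l/(l!)^2\) is entire. The heat
equation for \(t^sL(|\xi|^2/t)=\E|\xi+\sqrt t\,G|^{2s}\) gives
\(yL''+(1+y)L'=sL\). Thus \((ye^yL')'=se^yL>0\), so \(R>0\). Also
\[
 y(R'+R^2)+(1+y)R=s,\qquad R(0)=s,\qquad R'(0)=-\frac{s(s+1)}2.
\]
Put \(\Psi=-R'-R^2/s\). Then \(\Psi(0)=s(s-1)/2>0\), and
\[
 y\Psi=(1-1/s)\,yR^2+(1+y)R-s.                                   \tag{3.6}
\]
The right side of (3.6) increases with \(R>0\), and at \(R=s/(y+s)\) it equals
\(-s^2(s-1)/(y+s)^2<0\). Hence \(\Psi(y)\geq0\) implies \(R(y)>s/(y+s)\).

Suppose that \(\Psi\) has a first zero \(y>0\). Differentiate (3.6) there, and
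substitute \(R'=-R^2/s\) and \((1-1/s)yR^2=s-(1+y)R\). The result is
\[
 (y\Psi)'=\frac Rs\bigl((y+s)R-s\bigr)>0,
\]
which is impossible at a first zero. Therefore \(\Psi>0\) everywhere, and
\(-R'>R^2/s>s/(y+s)^2\). In particular \(R\leq R(0)=s\).
\end{proof}

For \(s\geq1\), \(t>0\) and an integer \(N\geq1\), let \(\xi\) have density
\(\gamma_N\), put \(\xi_t=\xi+\sqrt t\,G\), and define
\[
 \omega_{s,t}(N)=\E\left[\tau\,g_{s,t}(\tau|\xi_t|^2)\,\frac{\xi_t}{\xi}\right].
                                                                 \tag{3.7}
\]
For integers \(a\geq1\), define \(\kappa_a=\kappa_a(s,t)\) by
\[
 \omega_{s,t}(a)-\omega_{s,t}(a+1)=\frac{s}{a(a+1)}\,\kappa_a.    \tag{3.8}
\]

\begin{lemma}
The numbers \(\omega_{s,t}(N)\) and \(\kappa_a\) are positive. Let \(q\geq2\)
be an integer and \(1\leq s\leq q+1\), and put
\[
 \lambda(t)=\frac{1+2t}{\bigl(1+qt(1+t)\bigr)^3},
 \qquad
 D_a(s)=\int_0^\infty\bigl(2\lambda\kappa_a-\lambda^2\bigr)\,dt.
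\]
Then \(D_a(s)\geq0\) for every \(a\geq1\). If \(s\geq q\), then
\(D_q(s)\geq1/(4s)\).
\end{lemma}

\begin{proof}
Write \(\omega=\omega_{s,t}\) and \(g=g_{s,t}\). We may compute (3.7) with
\(\xi\) standard Gaussian after inserting the weight \(|\xi|^{2N}/N!\). By
(3.4),
\[
 \frac1{N!}\E\bigl[\xi^{N-1}\bar\xi^{\,N}\xi_t\bigm|\zeta\bigr]
 =\sum_{l=0}^{N-1}\binom{N-1}l\tau^l(1-\tau)^{N-1-l}
 \frac{|\zeta|^{2l+2}}{(l+1)!}.
\]
Let \(Y_i\) denote a gamma variable of shape \(i\) and scale one. We obtain
\[
 \omega(N)=\tau\,\E g(Y_{l+2})>0,\qquad l\sim\operatorname{Bin}(N-1,\tau).
\]
Integration by parts gives \(\E g(Y_{i+1})-\E g(Y_i)=\E g'(Y_{i+1})\). One
more binomial trial raises \(l\) with probability \(\tau\), so
\[
 \omega(a)-\omega(a+1)=\tau^2\,\E\bigl[-g'(Y_{l+3})\bigr],
 \qquad l\sim\operatorname{Bin}(a-1,\tau).
\]
By Lemma 3.3,
\(-g'(x)\geq s/(x+st)^2=s\int_0^\infty re^{-r(x+st)}\,dr\). Moreover,
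\[
 \E e^{-rY_{l+3}}=(1+r)^{-3}\left(1-\frac{\tau r}{1+r}\right)^{a-1}.
\]
The substitution \(p=\tau r/(1+r)\) now yields
\[
 \kappa_a\geq a(a+1)\int_0^\tau p(1-p)^{a-1}
 \exp\left(-\frac{stp}{\tau-p}\right)dp>0.                       \tag{3.9}
\]

Put \(\varepsilon=t(1+t)\), take any \(b\geq\max\{s,2\}\), and let
\(x=b\varepsilon p/(1-p)\). If \(x<1\), then \(tp/(1-p)\leq x/2<1\), so
\(p<\tau\) and
\[
 \frac{stp}{\tau-p}=\frac{s\varepsilon p/(1-p)}{1-tp/(1-p)}
 \leq\frac x{1-x/2}\leq-\log(1-x).
\]
Thus (3.9) gives \(\kappa_a\geq\E(1-x)_+\), where \(p\) has the beta density
\(a(a+1)p(1-p)^{a-1}\). This distribution decreases stochastically with \(a\).
Evaluating the expectation for \(a=1\) and \(a=2\), we find
\[
 \kappa_a\geq\int_0^1\frac{dy}{(1+b\varepsilon/y)^2}\quad(a\geq1),
 \qquad
 \kappa_a\geq\frac1{(1+b\varepsilon)^2}\quad(a\geq2).            \tag{3.10}
\]

We have \(d\varepsilon=(1+2t)\,dt\) and \(1+2t\leq1+q\varepsilon\). Hence
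\[
 \int_0^\infty\lambda^2\,dt
 \leq\int_0^\infty\frac{d\varepsilon}{(1+q\varepsilon)^5}=\frac1{4q}.
\]
For every \(b>0\), AM--GM gives
\[
 \int_0^\infty\frac{\lambda\,dt}{(1+b\varepsilon)^2}
 =\int_0^\infty\frac{d\varepsilon}{(1+q\varepsilon)^3(1+b\varepsilon)^2}
 \geq\int_0^\infty\left(1+\frac{3q+2b}5\,\varepsilon\right)^{-5}d\varepsilon
 =\frac5{4(3q+2b)}.
\]
Since \(q\geq2\), we have \(s\leq q+1\leq3q/2\). The first bound in (3.10),
with \(b=3q/2\), gives
\[
 D_a(s)\geq\frac5{6q}\int_0^1\frac{y\,dy}{1+y}-\frac1{4q}
 =\frac5{6q}\left(\frac7{10}-\log2\right)>0.
\]
If \(s\geq q\), the second bound, with \(b=s\), gives
\[
 D_q(s)\geq\frac5{2(3q+2s)}-\frac1{4q}
 =\frac1{4s}+\frac{(s-q)(3q-2s)}{4qs(3q+2s)}\geq\frac1{4s}.\qedhere
\]
\end{proof}

\subsection{A rounded Brascamp--Lieb inequality}

\begin{theorem}
Let \(q\geq2\) be an integer, and let \(H=BB^*\) satisfy
\(0\preceq H\preceq I\) and \(\per H>0\). Put \(s_j=1/h_{jj}\), and define
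\(N_j\) by \textup{(2.3)}. If \(\E N_j\leq s_j\leq q+1\) for every \(j\), then
\[
 \boxed{\log\per H\leq\alpha_q\tr H-\beta_qn.}                   \tag{3.11}
\]
The inequality is strict if some \(s_j\) lies in \((q,q+1)\).
\end{theorem}

\begin{proof}
Let \(\widetilde B\) be the completion of \(B\), with the notation of
Section 3.1. Put \(s_i=0\) for the appended rows \(i>n\). Let
\(P=\widetilde B\widetilde B^*\) and \(Q=I-P\); these are orthogonal
projections of \(\C^M\), and \(Qz=0\).

\smallskip
\emph{Step 1: the loss along the heat flow.}
Define
\[
 \Pi_t(w)=\prod_{i=1}^M\gamma_{s_i,t}(\xi_i(w))^{c_i}.
\]
By (3.1), \(\int\Pi_t\leq1\). Since \(c_js_j=1\) for \(j\leq n\),
\[
 \Pi_0=|f|^2e^{-|w|^2}\exp\Bigl(-\sum_{j\leq n}c_ju(s_j)\Bigr),
 \qquad
 \log\int\Pi_0=\log\per H-\sum_{j\leq n}c_ju(s_j).               \tag{3.12}
\]
For \(t>0\), let \(\varphi_t(w)\in\C^M\) have coordinates
\(\sqrt{c_i}\,(\bar\partial\log\gamma_{s_i,t})(\xi_i(w))\). Write
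\(\bar\nabla=(\bar\partial_1,\ldots,\bar\partial_d)\) and
\(\Delta=\sum_a\partial_a\bar\partial_a\). The chain rule and the heat
equation for \(\gamma_{s_i,t}\) give
\[
 \bar\nabla\log\Pi_t=\widetilde B^*\varphi_t,
 \qquad
 \partial_t\log\Pi_t=\Delta\log\Pi_t+|\varphi_t|^2.
\]
As \(|\widetilde B^*\varphi_t|=|P\varphi_t|\), it follows that
\(\partial_t\Pi_t=\Delta\Pi_t+|Q\varphi_t|^2\Pi_t\).

Let \(W\) have density \(\mu_0=|f|^2e^{-|w|^2}/\|f\|^2\). Let
\(W_t=W+\sqrt t\,G\), with \(G\) an independent standard Gaussian in \(\C^d\).
Its density satisfies \(\partial_t\mu_t=\Delta\mu_t\). Put
\[
 F(t)=\int\mu_t\log\frac{\Pi_t}{\mu_t}.
\]
Then \(F(0)=\log\int\Pi_0\), and \(F(t)\leq\log\int\Pi_t\leq0\) by Jensen's
inequality. For \(t>0\), integration by parts gives
\[
 F'(t)=\int\mu_t\left(\Bigl|\bar\nabla\log\frac{\Pi_t}{\mu_t}\Bigr|^2
 +|Q\varphi_t|^2\right)\geq\E|Q\varphi_t(W_t)|^2.
\]
The differentiations are legitimate. Indeed, \(\mu_t\) is a Gaussian times a
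polynomial with a positive lower bound, while \(L_s\geq L_s(0)>0\) and the
derivatives of \(L_s\) grow at most polynomially. All logarithmic derivatives
therefore have polynomial growth, locally uniformly in \(t>0\).

We also have \(\liminf_{t\downarrow0}F(t)\geq F(0)\). First, convolution does
not decrease the entropy \(-\int\mu_t\log\mu_t\). Second,
\(t^sL_s(x/t)\geq x^s\) for \(s=0\) and, by convexity, for \(s\geq1\). Third,
\(\E\log|\xi_j(W_t)|\geq\E\log|\xi_j(W)|>-\infty\) by subharmonicity. With
(3.5), the last two facts give
\(\liminf\E\log\Pi_t(W_t)\geq\E\log\Pi_0(W)\). Integrating \(F'\) and using
(3.12), we conclude that
\[
 \log\per H\leq\sum_{j\leq n}c_ju(s_j)
 -\int_0^\infty\E|Q\varphi_t(W_t)|^2\,dt.                        \tag{3.13}
\]

\smallskip
\emph{Step 2: a test vector.}
Define random vectors \(y,v\in\C^M\) by
\[
 y_j=\tau z_j(W_t)\,g_{s_j,t}\bigl(\tau|\xi_j(W_t)|^2\bigr),
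 \qquad
 v_j=\frac1{\overline{z_j(W)}}\qquad(j\leq n),
\]
with zero coordinates for \(i>n\). By (3.5),
\(\varphi_t(W_t)=y-\tau z(W_t)\), so \(Q\varphi_t(W_t)=Qy\). With
\(\lambda=\lambda(t)\) as in Lemma 3.4, the inequality
\(|Qy-\lambda Qv|^2\geq0\) gives
\[
 \E|Q\varphi_t(W_t)|^2
 \geq2\lambda\operatorname{Re}\E\langle y,Qv\rangle-\lambda^2\,\E|Qv|^2.
                                                                 \tag{3.14}
\]
Both expectations on the right can be computed exactly. Because
\(f=\prod_{j\leq n}z_j\), at the point \(W\) we have
\[
 \frac{\partial_af}f=\overline{(\widetilde B^*v)_a},
 \qquad
 \overline{(Pv)_j}=\sqrt{c_j}\,\frac{\partial_{\xi_j}f}f,        \tag{3.15}
\]
where \(\partial_{\xi_j}\) is taken in the coordinates \((\xi_j,w')\). The
powers of \(\xi_j\) are orthogonal for every radial weight. So, by (2.3), a
radial function \(\chi\) satisfies
\[
 \E\chi(\xi_j(W))=\E\int\chi\gamma_{N_j},
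 \qquad
 \E\left[\chi(\xi_j)\frac{\xi_j\partial_{\xi_j}f}f(W)\right]
 =\E\left[N_j\int\chi\gamma_{N_j}\right],                        \tag{3.16}
\]
whenever \(\chi\gamma_N\) is integrable for all \(N\geq1\).

Since \(f\) is homogeneous of degree \(n\), (3.15) gives
\(\E|Pv|^2=\sum_a\|\partial_af\|^2/\|f\|^2=n\). By (3.16),
\(\E|v_j|^2=s_j\,\E(1/N_j)\). Therefore
\[
 \E|Qv|^2=\sum_{j\leq n}c_js_j\,\E\frac{s_j-N_j}{N_j}.           \tag{3.17}
\]
Next, (3.15) gives
\[
 y_j\overline{(Qv)_j}
 =c_j\,\frac{y_j}{z_j(W)}\left(s_j-\frac{\xi_j\partial_{\xi_j}f}f(W)\right).
\]
The conditional expectation of \(y_j/z_j(W)\) given \(W\) is a radial function
of \(\xi_j(W)\). Its integral against \(\gamma_N\) is \(\omega_{s_j,t}(N)\), by
(3.7). Hence (3.16) yields
\[
 \E\langle y,Qv\rangle
 =\sum_{j\leq n}c_j\,\E\bigl[(s_j-N_j)\,\omega_{s_j,t}(N_j)\bigr].
                                                                 \tag{3.18}
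\]

\smallskip
\emph{Step 3: integrality.}
For integers \(a\geq1\), put
\[
 \nu_{j,a}=\E\bigl[(s_j-N_j)\mathbf1_{N_j\leq a}\bigr]
 =s_j-\E N_j+\E\bigl[(N_j-s_j)\mathbf1_{N_j>a}\bigr].
\]
The first expression is nonnegative for \(a\leq s_j\), and the second for
\(a>s_j\). Suppose \(s_j=q+\theta\) with \(0<\theta<1\). Since \(N_j\) is an
integer, the two expressions give
\(\nu_{j,q}\geq\theta\Pr(N_j\leq q)\) and
\(\nu_{j,q}\geq(1-\theta)\Pr(N_j>q)\). Multiplying these by \(1-\theta\) and
\(\theta\) and adding, we get
\[
 \nu_{j,q}\geq\theta(1-\theta).                                  \tag{3.19}
\]

By Lemma 3.4, \(\omega_{s_j,t}(N)\) decreases to a nonnegative limit as
\(N\to\infty\). Summation by parts, (3.8), and \(\E N_j\leq s_j\) give
\[
 s_j\,\E\frac{s_j-N_j}{N_j}=\sum_{a\geq1}\frac{s_j\nu_{j,a}}{a(a+1)},
 \qquad
 \E\bigl[(s_j-N_j)\omega_{s_j,t}(N_j)\bigr]
 \geq\sum_{a\geq1}\frac{s_j\nu_{j,a}}{a(a+1)}\,\kappa_a(s_j,t).
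\]
Insert these in (3.14), (3.17) and (3.18), and integrate over \(t\). Then
(3.13) becomes
\[
 \log\per H\leq\sum_{j\leq n}c_j
 \left(u(s_j)-\sum_{a\geq1}\frac{s_j\nu_{j,a}}{a(a+1)}D_a(s_j)\right).
                                                                 \tag{3.20}
\]
All terms of the inner sum are nonnegative by Lemma 3.4. If \(s_j=q+\theta\)
with \(0<\theta<1\), that lemma and (3.19) show that the term \(a=q\) is at
least \(\theta(1-\theta)/(4q(q+1))\). By Lemma 3.1, the \(j\)-th parenthesis in
(3.20) is thus at most \(\alpha_q-\beta_qs_j\), and it is strictly smaller if
\(q<s_j<q+1\). Since \(\sum_{j\leq n}c_j=\tr H\) and \(c_js_j=1\), the theorem
follows.
\end{proof}

\begin{remark}
Omitting the integral in (3.13) gives the Bregman-type bound
\[
 \per H\leq\prod_jh_{jj}\,\Gamma(1+1/h_{jj})^{h_{jj}}
\]
for every positive semidefinite contraction with positive diagonal. This is a
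direct application of (3.1). When \(k\nmid n\) and all \(h_{jj}=k/n\), it
exceeds \(C_{n,k}\), so the remainder in (3.13) is needed.
\end{remark}

\subsection{The diffuse row}

\begin{corollary}
Let \(n>k\). If \(H\) maximizes the permanent on \(\cH_{n,k}\), then
\[
 \boxed{\min_jh_{jj}\leq\frac1{\lceil n/k\rceil}.}               \tag{3.21}
\]
\end{corollary}

\begin{proof}
Since \(J_{n,k}\in\cH_{n,k}\), we have \(\per H\geq C_{n,k}>0\). Put
\(q=\lceil n/k\rceil-1\), so that \(qk<n\leq(q+1)k\). Suppose that every
\(h_{jj}>1/(q+1)\). If \(q=1\), Proposition 3.2 gives
\(\per H<2^{k-n}=C_{n,k}\), a contradiction.

Let \(q\geq2\). Lemma 2.2 gives \(\E N_j\leq s_j\), and \(s_j<q+1\) by
assumption. Some \(s_j\) exceeds \(q\), because \(\tr H\leq k<n/q\).
Theorem 3.5, the inequality \(\alpha_q>0\), and (3.2) now give
\(\log\per H<\alpha_qk-\beta_qn=\log C_{n,k}\), again a contradiction.
\end{proof}

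\section{Row deletion and the sharp value}

Let \(n>k\) and \(m=\lceil n/k\rceil\). Formula (3.2) with \(q=m-1\) applies to
both \(n\) and \(n-1\), so
\[
 C_{n,k}=\left(1-\frac1m\right)^{m-1}C_{n-1,k}.                  \tag{4.1}
\]
The next lemma bounds the cost of the deletion in Lemma 2.2 by the same
factor.

\begin{lemma}
Let \(m\geq2\) and \(N\geq1\) be integers, and let \(0<c\leq1/m\). Then
\[
 cN(1-c)^{N-1}\leq\left(1-\frac1m\right)^{m-1},                  \tag{4.2}
\]
with equality if and only if \(c=1/m\) and \(N\in\{m-1,m\}\).
\end{lemma}

\begin{proof}
The left side increases strictly in \(c\) up to \(c=1/N\), where it attains
its maximum \((1-1/N)^{N-1}\). This maximum decreases strictly with \(N\),
which settles \(N\geq m\). For \(N<m\), the best admissible value is
\(c=1/m\). At that value, replacing \(N\) by \(N+1\) multiplies the left side
by \((N+1)(m-1)/(Nm)\). This ratio exceeds one for \(N<m-1\) and equals one
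for \(N=m-1\).
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~1.1]
We show by induction on \(n\geq k\) that \(\per H\leq C_{n,k}\) on
\(\cH_{n,k}\). Lemma 2.1 covers \(n=k\). Let \(n>k\), and let \(H\) be a
maximizer. By Corollary 3.6, some \(c=h_{jj}\) is at most \(1/m\). Let
\(H'\in\cH_{n-1,k}\) be the matrix given by Lemma 2.2. Then (2.5), (4.2) and
(4.1) give
\[
 \per H\leq\left(1-\frac1m\right)^{m-1}\per H'
 \leq\left(1-\frac1m\right)^{m-1}C_{n-1,k}=C_{n,k}.              \tag{4.3}
\]
If \(A\) is as in Theorem 1.1, then \((AA^*)^{1/2}\) and \((A^*A)^{1/2}\) lie
in \(\cH_{n,k}\). So (2.2) proves (1.2).
\end{proof}

\section{Equality cases}

Call an \(n\times d\) matrix \(B\) \textbf{balanced} if there are orthonormal
linear forms \(x_1,\ldots,x_k\) and a partition of the rows into groups of the
sizes \(t_1,\ldots,t_k\) in (1.1), such that each row in group \(i\), viewed
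as a linear form, is a unimodular multiple of \(x_i/\sqrt{t_i}\). This holds
if and only if \(BB^*=UJ_{n,k}U^*\) for a phase permutation \(U\).

\begin{theorem}
If \(H=BB^*\in\cH_{n,k}\) and \(\per H=C_{n,k}\), then \(B\) is balanced.
\end{theorem}

\begin{proof}
We induct on \(n\geq k\). For \(n=k\), Lemma 2.1 gives \(H=I\). Let \(n>k\).
The matrix \(H\) is a maximizer, so (4.3) applies to it and holds with
equality. By Lemma 4.1, \(c=1/m\) and \(N_j\leq m\) almost surely. By
induction, the matrix \(B'\) of Lemma 2.2 is balanced. Let \(x_1,\ldots,x_k\)
be its linear forms. Its group sizes \(t_i'\) belong to \(\{m-1,m\}\).

We have \(\tr H'=k\geq\tr H\). The second identity in (2.4), with
\(\delta=-1\), forces \((I-B^*B)\e=0\). The first identity then gives
\(B'^*B'\e=\e\). Therefore \(\xi_j\) lies in the span of \(x_1,\ldots,x_k\).

By (2.6), \(f_{B'}\) has degree at most \(m-1\) in \(\xi_j\). It is a nonzero
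multiple of \(\prod_ix_i^{t_i'}\), so this degree is the sum of \(t_i'\) over
those \(i\) for which \(x_i\) is not orthogonal to \(\xi_j\). Hence there is
exactly one such \(i\), and \(t_i'=m-1\). It follows that \(x_i\) is a
unimodular multiple of \(\xi_j\).

To recover the rows of \(B\) other than row \(j\), we undo \(T_{-1}\). This
multiplies \(x_i\) by \(\sqrt{1-1/m}\) and fixes the other forms. The \(m-1\)
rows of group \(i\) become unimodular multiples of \(\xi_j/\sqrt m\), and row
\(j\) is \(\xi_j/\sqrt m\). Thus group \(i\) grows to size \(m\), the other
groups keep their sizes in \(\{m-1,m\}\), and \(B\) is balanced.
\end{proof}

Now suppose that equality holds in (1.2), and write \(A=B_1B_2^*\) as in the
proof of Lemma 2.1. Both permanents on the right of (2.2) equal \(C_{n,k}\), so
\(B_1\) and \(B_2\) are balanced. Equality in the Cauchy--Schwarz inequality
makes \(f_{B_1}\) and \(f_{B_2}\) proportional. By unique factorization, the
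two systems of orthonormal forms agree up to order and unimodular factors, and
corresponding groups have equal sizes. Hence \(B_1B_2^*\) has the form (1.3).
Conversely, every matrix (1.3) has \(k\) singular values equal to one, no other
nonzero singular values, and a permanent of modulus \(C_{n,k}\). This completes
the proof of Theorem 1.1.

\begin{proof}[Proofs of Corollaries~1.2--1.5]
For Corollary 1.2, apply Theorem 1.1 to \(A/\|A\|\), and use Theorem 5.1 for
projections. For \(n\geq2\) we have \(C_{n,n-1}=1/2\), and a singular matrix of
order one is zero.

For Corollary 1.3, put \(b_j=\sum_i|a_{ij}|\). We may assume that every
\(b_j>0\). The Cauchy--Schwarz inequality gives
\[
 \sum_i\Bigl|\sum_j\frac{a_{ij}x_j}{\sqrt{b_j}}\Bigr|^2
 \leq\sum_i\sum_j\frac{|a_{ij}||x_j|^2}{b_j}=|x|^2,
\]
so \(A\operatorname{diag}(b_j^{-1/2})\) is a contraction of rank at most
\(k\). Since \(\sum_jb_j=n\), Theorem 1.1 and AM--GM give
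\(|\per A|\leq C_{n,k}\prod_j\sqrt{b_j}\leq C_{n,k}\). Equality forces all
\(b_j=1\), and then (1.3).

For Corollary 1.4, the Schur product theorem shows that \(H\circ S\) and
\(I-H\circ S=(I-H)\circ S\) are positive semidefinite. Also
\(\tr(H\circ S)=\tr H\leq k\), so Theorem 1.1 applies.

For Corollary 1.5, note that \(t!/t^t\leq2^{1-t}\) for positive integers
\(t\), so \(C_{n,k}\leq2^{k-n}\). For \(A\ne0\), apply (1.2) to the direct sum
of \(r\) copies of \(A\), with \(k=\lceil r\|A\|_*\rceil\). Take \(r\)-th
roots and let \(r\to\infty\).
\end{proof}

\end{document}
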